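# Lifting wild harmonic morphisms of metrized complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Amini, Baker, Brugallé and Rabinoff proved that tame harmonic morphisms of metrized complexes lift to morphisms of curves, and they classified the lifts of tame coverings. We extend both statements to all morphisms with separable residue maps, with arbitrary wild ramification and a prescribed target curve. We then allow residue maps of inseparable degree $p$, in any number and of any total degree. We give necessary local conditions for lifting, and prove them sufficient whenever an explicit space of quadratic differentials vanishes. For proper curves this contains the Brezner–Temkin theorem on minimally wild covers. For odd $p$ we show that the local conditions alone do not suffice, already in degree $2p$.

## 1. Results

### 1.1 Setting

Let $K$ be a complete, algebraically closed, nontrivially valued non-Archimedean field, with valuation ring $R$, maximal ideal $\mathfrak m$ and residue field $k$ of characteristic $p>0$. The characteristic of $K$ may be $0$ or $p$. Write $a\sim b$ if $a/b\in1+\mathfrak m$.

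The ring $R$ contains $k$ or $W(k)$. So there is a multiplicative section $a\mapsto[a]$ of $R\to k$ that is additive modulo $p$. We apply it to series coefficientwise.

Let $\varphi:\Sigma'\to\Sigma$ be a finite harmonic morphism of metrized complexes of $k$-curves, with lengths in $\operatorname{val}(K^\times)$, as in [ABBR]. *Vertices* and *edges* are the finite ones, and infinite edges are called *legs*. A vertex $v$ of $\Sigma'$ carries a map $\varphi_v:C_v\to C_{\varphi(v)}$, and we call $v$ *separable* if $\varphi_v$ is. An edge $e$ has length $\ell(e)$ and degree $n_e$.

Gluing the curves $C_v$ along the edges gives a finite map of marked nodal curves $f_0:(Y_0,D_0')\to(X_0,D_0)$. A *branch* is a closed point of some $C_v$. It is *marked* if it belongs to an edge or a leg.

Let $(X,V\cup D)$ be a triangulated punctured curve with skeleton $\Sigma$. A *lift of $\varphi$ over $X$* is a finite morphism $f:Y\to X$ of triangulated punctured curves, together with an identification of its map of skeleta with $\varphi$. As in [ABBR, Prop. 7.15], $f$ may be branched outside $D$. Isomorphisms of lifts must induce the identity on $\Sigma'$.

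### 1.2 Previous results

- **Tame morphisms.** If every $\varphi_v$ is tamely ramified, $\varphi$ lifts over every $X$. If moreover all ramification is marked (a *tame covering*), the lifts are classified by a finite set of gluing data [ABBR, Thm. 7.4, Prop. 7.15]. This extends work of Saïdi and Wewers.
- **Admissible covers.** Liu proved that generically étale admissible covers of semistable curves admit lifts [L, Prop. 5.4]; see [ABBR, Rem. 7.6].
- **Smooth curves.** Maugeais [M] treated maps of smooth curves of inseparable degree $p$, using exact differentials.
- **Minimally wild morphisms.** The strongest wild lifting theorem for skeleta that I know is due to Brezner and Temkin [BT, Thm. 6.2.3]. They enhance $\varphi$ by the different function of [CTT] and by differential forms. They lift the enhanced morphism when every wild point has multiplicity exactly $p$ and each fibre contains at most one such point. The target cannot be prescribed. Hippold [H] builds on this to compactify Hurwitz spaces of degree $p$.

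Brezner and Temkin ask about general wild covers. They note that their gluing argument, which rests on classifying degree-$p$ covers of annuli, would have to be replaced. The argument below uses no such classification.

### 1.3 Separable residue maps

Fix a uniformizer at each branch of $X_0$. For a branch $b$ of $Y_0$, let $t_b$ be the uniformizer at its image. Choose a uniformizer $x_b$ at $b$ with $f_0^*t_b=x_b^nu_b$ and $u_b(0)=1$.

If $Y$ has skeleton $\Sigma'$, the annulus of an edge $e$ with branches $b,b'$ has coordinates $x,x'$ reducing to $x_b,x_{b'}$, with $xx'=\pi_e\in R$. Here $\operatorname{val}\pi_e=\ell(e)$. The class of $\pi_e$ modulo $\sim$ is well defined, and we call it the *gluing parameter* of $e$. The same applies to $X$.

A lift satisfies $\pi_e^{n_e}\sim\pi_{\varphi(e)}$. For given $X$, the families of classes satisfying this relation form a torsor $\mathcal G$ under $\prod_e\mu_{n_e}(k)$. We always take representatives with $\pi_e^{n_e}=\pi_{\varphi(e)}$.

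Let $\deg(v)$ be the valence of $v$, counting legs. Put
$$K_v=2\operatorname{genus}(C_v)-2+\deg(v),\qquad N=\sum_{v\in\Sigma'}\bigl(K_v-\deg(\varphi_v)K_{\varphi(v)}\bigr).$$

**Theorem 1.** *Suppose every $\varphi_v$ is separable. Then $\varphi$ lifts over every $X$ with skeleton $\Sigma$. The isomorphism classes of lifts are in bijection with $\mathcal G\times\mathfrak m^N$, through their gluing parameters and the coefficients of the local normal forms (3.1). Lifts have no nontrivial automorphisms.*

It follows formally that $\operatorname{Aut}_\Sigma(\Sigma')$ acts on $\mathcal G\times\mathfrak m^N$. Its orbits are the isomorphism classes of the covers $Y\to X$, and its stabilizers are the groups $\operatorname{Aut}_X(Y)$.

We have $N=0$ exactly for tame coverings, and this case is the main theorem of [ABBR]. The Artin–Schreier example of [ABBR, Rem. 7.6] has $N=p-1$. It does lift, necessarily with extra branch points in characteristic $0$.

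Theorem 1 also removes tameness from [ABBR2, Thm. 3.11].

**Corollary 2.** *Every finite harmonic morphism of $\operatorname{val}(K^\times)$-metric graphs is induced by a separable morphism of $K$-curves. The target may be any curve with the given skeleton.*

### 1.4 Inseparable residue maps

Assume now that each $\varphi_v$ has inseparable degree $1$ or $p$. There is no restriction on $\deg\varphi_v$ or on the $n_e$.

Let $v$ be inseparable and $w=\varphi(v)$. For $t\in k(C_w)$, let $t^\flat\in k(C_v)$ be the $p$-th root of $\varphi_v^*t$. The extension $k(C_v)/k(C_w)^{1/p}$ is separable. Below, $t$ always denotes a function with $dt\ne0$, so that $dt^\flat\neq0$.

The following definition adapts the $p$-enhancements of [BT].

**Definition.** An *enhancement* of $\varphi$ consists of:

- gluing parameters for $\Sigma$ and $\Sigma'$, with $\pi_e^{n_e}=\pi_{\varphi(e)}$;
- for each vertex $v$ of $\Sigma'$, a nonzero $c_v\in R$ and a nonzero rational map $\tau_v:\varphi_v^*\Omega_{C_{\varphi(v)}}\to\Omega_{C_v}$.

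At a marked branch $b$ of $C_v$, write
$$\tau_v(dt_b/t_b)=\theta_b\,dx_b/x_b,\qquad\theta_b=\kappa_bx_b^{\sigma_b}+\text{higher terms},\quad\kappa_b\ne0.$$
We require three conditions.

**(E1)** If $v$ is separable, $c_v=1$ and $\tau_v=d\varphi_v$. Otherwise $0<\operatorname{val}c_v\le\operatorname{val}p$, and $\tau_v(dt)-\lambda_v(t^\flat)^{p-1}dt^\flat$ is exact, where $\lambda_v\in k$ is the residue of $p/c_v$.

**(E2)** $\tau_v$ is regular at unmarked branches, and $\sigma_b\ge0$ on legs.

**(E3)** Let $e$ be an edge with branches $b\in C_v$ and $b'\in C_{v'}$. Put $\mu_b=-\mu_{b'}=\operatorname{val}(c_{v'}/c_v)/\ell(e)$. Then either $\sigma_b>\mu_b$ and $\sigma_{b'}>\mu_{b'}$, or
$$\sigma_b=\mu_b=-\sigma_{b'}\quad\text{and}\quad c_v[\kappa_b]\pi_e^{\sigma_b}\sim c_{v'}[\kappa_{b'}].$$

The exactness in (E1) says that the Cartier operator sends $\tau_v(dt)$ to $\lambda_v^{1/p}dt^\flat$, so it is independent of $t$. Recall that a rational form is exact if and only if its expansion at one, equivalently every, point has no terms $x^{pi-1}dx$.

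A lift $f$ *realizes* the enhancement if it has the given gluing parameters and $df/c_v$ reduces to $\tau_v$ along each $C_v$.

**Definition.** Let $\mathrm{Ob}$ be the space of $q=(q_v)\in H^0(Y_0,\omega_{Y_0}^{\otimes2}(D_0'))$ that vanish on the separable components and satisfy, for each inseparable $v$:

1. $\operatorname{ord}_bq_v\ge\max\{\operatorname{ord}_bdt_b^\flat,\ \operatorname{ord}_b\tau_v(dt_b)\}$ at every unmarked branch $b$;
2. the form $q_v/\tau_v(dt)$ is exact.

Let $\mathrm{Ob}^0\subset\mathrm{Ob}$ be the subspace on which, for every vertex $w$ of $\Sigma$,
$$\sum_{v\mapsto w\text{ inseparable}}\operatorname{Tr}_{k(C_v)/k(C_w)^{1/p}}\bigl(q_v/(dt^\flat)^2\bigr)=0.$$
These conditions are also independent of $t$.

**Theorem 3.** *Every separable lift of $\varphi$ realizes an enhancement. Conversely, fix an enhancement.*

*(a) If $\mathrm{Ob}=0$, it is realized over **every** $X$ with skeleton $\Sigma$ and the given gluing parameters.*

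*(b) If $\mathrm{Ob}^0=0$, it is realized over some $X$.*

*Suppose in addition that no $\tau_v$ has an unmarked zero, that the second alternative of (E3) always holds, and, if $\operatorname{char}K=0$, that $\sigma_b=0$ on legs. Then the lift in (a) or (b) can be chosen branched only over $D$.*

In the following cases this solves the lifting problem completely.

**Corollary 4.** *The morphism $\varphi$ has a separable lift if and only if it has an enhancement, provided one of the following holds.*

*(i) Over each vertex of $\Sigma$ there is at most one inseparable vertex, and it has degree $p$.*

*(ii) The inseparable vertices have genus $0$ and valence at most $3$, and no edge has two inseparable ends.*

*(iii) $\operatorname{char}K=2$, and the inseparable components of $Y_0$ form a disjoint union of trees of rational curves.*

*In (ii) and (iii), the target may be any curve with skeleton $\Sigma$ and the gluing parameters of the enhancement.*

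Case (i) includes all minimally wild morphisms. It also allows edges of degree divisible by any power of $p$, and any number of wild edges in a fibre.

The hypotheses of Theorem 3 cannot be dropped.

**Theorem 5.** *Let $p$ be odd. There is an enhanced morphism of degree $2p$ between trees of projective lines whose underlying harmonic morphism has no lift over any $X$. Its wild points all have multiplicity $p$, and each fibre contains at most two of them.*

*There is also an enhanced morphism of degree $p$ that has no lift over a certain $X$ with the correct gluing parameters.*

By Corollary 4(i), $2p$ is the smallest possible degree in the first statement.

I do not claim that vanishing of $\mathrm{Ob}^0$ is necessary for lifting. Vertices of inseparable degree $p^2$ or more are reached only by applying Theorem 3(a) repeatedly along a tower.

## 2. Patching

By [ABBR, §§4–5], a lift is the same as a finite morphism of marked semistable formal models with special fibre $f_0$, the prescribed node thicknesses, and $f^{-1}(D)=D'$. Indeed, such a morphism maps annuli and punctured discs finitely onto annuli and punctured discs, so it pulls the skeleton back to the skeleton.

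Throughout, $\varpi$ is a nonzero element of $\mathfrak m$ dividing $p$. We impose finitely many conditions on it, each valid once $\operatorname{val}\varpi$ is small enough.

The ring $R_1=R/\varpi$ is a $k$-algebra, and $k$ is the direct limit of these rings as $\operatorname{val}\varpi\to0$. By finite presentation, any given model, section or morphism is *constant modulo $\varpi$* for suitable $\varpi$. This means that its reduction is the base change of its special fibre to $R_1$.

Let $Z_0$ be a proper connected nodal curve with chosen uniformizers. Let $S$ be a finite set of points containing the nodes and meeting every component, and write $Z_0\setminus S=\coprod U_v$. For $y\in S$ and a branch $b$ at $y$, put
$$\mathcal O_y=R[[x]]\ \text{ or }\ R[[x,x']]/(xx'-\pi_y),\qquad\mathcal E_b=\varprojlim_m\,(R/\varpi^m)((x)).$$
The ring $\mathcal O_y$ consists of the functions bounded by $1$ on an open disc or annulus. It maps to $\mathcal E_b$, with $x'\mapsto\pi_y/x$.

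A *patching datum* consists of:

- nonzero elements $\pi_y\in\varpi R$ at the nodes;
- flat $\varpi$-adically complete $R$-algebras $B_v$ lifting $k[U_v]\otimes R_1$;
- homomorphisms $\iota_b:B_v\to\mathcal E_b$ lifting Laurent expansion.

The next lemma is a form of formal patching; compare [HS].

**Lemma 2.1.** *A patching datum defines a semistable formal curve with reduction $Z_0\otimes R_1$, open pieces $\operatorname{Spf}B_v$ and completed local rings $\mathcal O_y$. Every semistable model with this reduction arises in this way.*

*If the finite sets are $S\subset X_0$ and $f_0^{-1}(S)\subset Y_0$, then morphisms lifting $f_0\otimes R_1$ correspond to systems of lifts on the rings $B$ and $\mathcal O$ that agree in the rings $\mathcal E_b$.*

*Proof.* For an affine open $W\subset Z_0$, consider modulo $\varpi^m$ the difference map
$$\bigoplus_vB_v(W\cap U_v)\oplus\bigoplus_{y\in W\cap S}\mathcal O_y\longrightarrow\bigoplus_b\mathcal E_b.$$
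For $m=1$ it is surjective with kernel $\mathcal O_{Z_0}(W)\otimes R_1$, because principal parts can be prescribed on an affine curve. All terms are flat over $R/\varpi^m$. Hence for every $m$ the map is surjective, and its kernel is flat and compatible with reduction.

These kernels define flat nilpotent thickenings of $Z_0\otimes R_1$, hence a proper semistable formal curve. Its completion at $y$ maps to $\mathcal O_y$. This is a map of flat complete algebras that is bijective modulo $\varpi$, so it is an isomorphism. The generic fibre is smooth and proper, hence algebraic.

Conversely, the local structure of semistable curves gives a patching datum for any model. Its structure sheaf maps to the kernel above, and this map is an isomorphism because it is one modulo $\varpi$. The description by kernels gives the statement about morphisms. ∎

Marked sections are always taken to be $x=0$. We call the homomorphism into $\mathcal O_y$ the *local equation* at $y$.

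**Lemma 2.2.** *Fix a patching datum for the target, and local equations congruent to those of $f_0$ modulo $\varpi$. Suppose $\varphi_v$ is étale on $U_v$. Then there are compatible $B_v$, $B_{\varphi(v)}\to B_v$ and $(\iota_b)_{b\in C_v}$, unique up to unique isomorphism.*

*Proof.* The algebra $B_v$ must be the unique finite étale $B_{\varphi(v)}$-algebra with the given reduction. The local equation makes $\mathcal E_b$ a complete $B_{\varphi(v)}$-algebra. By étaleness, Laurent expansion lifts uniquely to a $B_{\varphi(v)}$-homomorphism $B_v\to\mathcal E_b$. ∎

At a node of degree $n$, the local equation of a lift has the form
$$t=x^nu,\qquad t'=x'^{\,n}u^{-1},\qquad u\in\mathcal O_y^\times.\tag{2.1}$$
This holds because $t/x^n$ has constant absolute value $1$ on the annulus. The reduction of $u$ is $\bar u=(u_b,u_{b'}^{-1})\in k[[x,x']]/(xx')$. At a leg we likewise have $t=x^nu$, with $\bar u=u_b$.

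Put $\partial=x\,d/dx=-x'\,d/dx'$ and $\theta=n+\partial u/u\in\mathcal O_y$. Then
$$dt/t=\theta\,dx/x,\qquad dt'/t'=\theta\,dx'/x'.\tag{2.2}$$

## 3. The separable case

*Proof of Theorem 1.* Let $S\subset X_0$ contain the nodes, the marked points and the branch points of $f_0$. Fix a patching datum for $X$, and a representative of each element of $\mathcal G$.

For $y\in f_0^{-1}(S)$ define $\vartheta_y\in\widehat{\mathcal O}_{Y_0,y}$ as follows. It is $dt_b/dx_b$ at an unmarked point, and $n\bar u+\partial\bar u$ at a node or leg. By separability, $\vartheta_y$ is not a zero divisor.

Choose monomials $m_{y,i}$ forming a basis of $\widehat{\mathcal O}_{Y_0,y}/(\vartheta_y)$. Their number is the sum of the orders of $\vartheta_y$ on the branches at $y$. These are the orders of $d\varphi_v$ as a map of logarithmic canonical bundles. So the total number of monomials is $N$.

The *normal forms* are
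$$t=[f_0^*t_b]+\sum_ia_{y,i}m_{y,i}\quad(y\text{ unmarked}),\qquad u=[\bar u]+\sum_ia_{y,i}m_{y,i}\quad(y\text{ marked}),\tag{3.1}$$
with $a_{y,i}\in\mathfrak m$.

Given an element of $\mathcal G$ and such coefficients, take $\varpi$ dividing all the $a_{y,i}$. Lemmas 2.1 and 2.2 give a lift with these local equations, unique up to isomorphism.

Now take any lift, and choose $\varpi$ so that it is constant modulo $\varpi$. Choose coordinates at the nodes whose products are the fixed representatives $\pi_e$. Consider the substitutions
$$x\mapsto x+\varpi^m\xi\quad(y\text{ unmarked}),\qquad x\mapsto x(1+\varpi^m\xi),\ \ x'\mapsto x'(1+\varpi^m\xi)^{-1}\quad(y\text{ marked}).\tag{3.2}$$
They change $t$, respectively $u$, by $\varpi^m\vartheta_y\xi$ modulo $\varpi^{m+1}$. The map
$$(\mathcal O_y/\varpi)\oplus\bigoplus_iR_1\to\mathcal O_y/\varpi,\qquad(\xi,(a_i))\mapsto\vartheta_y\xi+\sum a_im_{y,i},\tag{3.3}$$
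is bijective, being the completed base change of the corresponding isomorphism over $k$. Its surjectivity lets us reach the form (3.1) by successive approximation.

Finally, consider an isomorphism between two lifts in normal form. They have the same element of $\mathcal G$. For suitable $\varpi$ the isomorphism is the identity modulo $\varpi$, and all coefficients $a_{y,i}$ lie in $\varpi R$.

Locally the isomorphism has the form (3.2) with $m=1$. To see this at a node, note that it sends $(x,x')$ to $(x\epsilon,x'\epsilon^{-1})$ for a unit $\epsilon$. Modulo $\varpi$, both $x$ and $x'$ annihilate $\epsilon-1$, so $\epsilon\equiv1$.

Injectivity of (3.3) and induction on $m$ show that the substitution is the identity and that the coefficients agree. By Lemma 2.2, an automorphism is then trivial on each $B_v$ too. ∎

*Proof of Corollary 2.* Enlarge the vertex sets so that one is the preimage of the other. For each $v$ over $w$, of local degree $d$, we need a connected separable cover of $C_w$ of degree $d$ with prescribed ramification indices over the marked points.

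Choose a monic polynomial of degree $d$ over $k(C_w)$ by weak approximation. At each marked point, make it close to a product of distinct separable Eisenstein polynomials of the prescribed degrees. At one further point, make it close to a separable Eisenstein polynomial of degree $d$. It is then irreducible and separable, and it has the required ramification by Krasner's lemma. Apply Theorem 1. ∎

## 4. Every separable lift realizes an enhancement

Let $f$ be a separable lift. On each smooth affine piece $\operatorname{Spf}B_v$, the map $df$ is a constant $c_v\in R$ times a map with nonzero reduction $\tau_v$. We take $c_v=1$ if $v$ is separable. Otherwise $c_v\in\mathfrak m$.

**(E1).** Let $v$ be inseparable. At a general branch $b$, the function $t_b^\flat$ is a uniformizer. Using a lift of it as $x$, the local equation is $t=\sum a_ix^i$, with $a_p\equiv1$ and all other $a_i\equiv0$ modulo $\mathfrak m$.

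Each $ia_i$ is divisible by $c_v$, so $c_v$ divides $p$. For $p\mid i$, the residue of $ia_i/c_v$ is $\lambda_v$ if $i=p$, and $0$ otherwise. This is (E1).

**(E2).** At an unmarked point, $dt/dx$ lies in $R[[x]]\cap c_v\mathcal E_b=c_vR[[x]]$. At a leg the same holds for $\theta$.

**(E3).** Write $\theta=\sum_{i\in\mathbb Z}a_ix^i$ on the annulus of $e$. By (2.2):

- the minimum of $\operatorname{val}a_i$ is $\operatorname{val}c_v$, and the smallest index attaining it is $\sigma_b$;
- the minimum of $\operatorname{val}a_i+i\ell(e)$ is $\operatorname{val}c_{v'}$, and the largest index attaining it is $-\sigma_{b'}$.

Hence $\sigma_b\ge\mu_b\ge-\sigma_{b'}$. If $\sigma_b=\mu_b$, then $\sigma_b$ attains the second minimum, so $\sigma_b=-\sigma_{b'}$. The two leading terms then come from the same monomial, which gives the relation in (E3). The case $\sigma_{b'}=\mu_{b'}$ is symmetric. ∎

The same Newton polygons count the ramification of $f$. The derivative has $\operatorname{ord}_b\tau_v(dt_b)$ zeros in an unmarked disc. The function $\theta$ has $\sigma_b+\sigma_{b'}$ zeros in an annulus, and $\sigma_b$ zeros in the disc of a leg.

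## 5. Realizing an enhancement

As in [BT], we write the map near an inseparable component as $g^p+c_vG$. We then glue $g$ and $G$ separately. The original gluing equation has zero linear part modulo $\mathfrak m$, but the linear part of the pair of equations is controlled by Serre duality.

Choose $S\subset X_0$, containing the nodes and marked points, so large that the following hold.

- Each $U_w$ has an étale coordinate $t_w$.
- For separable $v$, the map $\varphi_v$ is étale on $U_v$.
- For inseparable $v$ over $w$, the exact form $\tau_v(dt_w)-\lambda_v(t_w^\flat)^{p-1}dt_w^\flat$ has a primitive in $k[U_v]$.

Fix a patching datum for the target with the given gluing parameters. In case (a) it is one for $X$. In case (b) it is arbitrary.

On an inseparable component, say that a pair $(g,G)$ *represents* $t$ if modulo $\varpi$ it is a pair $(\bar g,\bar G)$ defined over $k$ with
$$\bar g=t^\flat,\qquad\lambda_v\bar g^{\,p-1}d\bar g+d\bar G=\tau_v(dt).$$

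For each inseparable $v$, choose $B_v$, maps $\iota_b$, and a pair $(g_v,G_v)\in B_v^2$ representing $t_w$. These exist by smoothness of $U_v$. Since $t_w$ is an étale coordinate, $t_w\mapsto g_v^p+c_vG_v$ defines a homomorphism $B_w\to B_v$.

We fix roots $c_v^{1/p}$ and require $\varpi\mid c_v^{1/p}$ and $p/c_v\equiv[\lambda_v]\pmod\varpi$. We also require that $\varpi^p\mid p$ and that the target datum be constant modulo $\varpi^p$.

### Step 1. Local equations

Let $y\in f_0^{-1}(S)$. If $y$ lies only on separable components, use (3.1) with zero coefficients. Otherwise we construct a local equation that, on each inseparable branch $b\in C_v$ at $y$, has the form
$$t_b\mapsto g_b^p+c_vG_b,\qquad(g_b,G_b)\in\mathcal E_b^2\text{ representing }t_b.$$

If $y$ is unmarked, (E1) and (E2) give such a pair in $R[[x]]$.

Let $y$ be marked, so $p\mid n$. We take
$$u=g^p(1+H)$$
in (2.1), with $g,H\in\mathcal O_y$ defined as follows.

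Let $\bar g^{\,p}$ be the sum of the terms of $\bar u$ whose exponents are divisible by $p$. Put $g=[\bar g]$ and
$$\rho=n/p+\partial\bar g/\bar g\in\widehat{\mathcal O}_{Y_0,y}.$$
On an inseparable branch, $\bar u=\bar g^{\,p}$ and $dt_b^\flat/t_b^\flat=\rho\,dx_b/x_b$. So (E1) gives
$$\theta_b=\lambda_v\rho+\partial\bar H_b\tag{5.1}$$
for a unique Laurent series $\bar H_b$ whose exponents are all prime to $p$.

On a separable branch, define $\bar H_b$ by $\bar u=\bar g^{\,p}(1+\bar H_b)$. Its exponents are positive and prime to $p$, and $\theta_b=\partial\bar H_b/(1+\bar H_b)$.

At a leg, $\bar H_b\in xk[[x]]$ by (E2). Put $H=c_v[\bar H_b]$.

Consider a node with branches $b,b'$. All exponents in $\bar H_b$ exceed $\mu_b$, with one exception. If $\sigma_b=\mu_b\ne0$, then $p\nmid\sigma_b$ and there is an *exceptional term* $(\kappa_b/\sigma_b)x^{\sigma_b}$.

This follows at once from (E3) unless $v$ is inseparable with $\lambda_v\neq0$. In that case $\operatorname{val}c_v=\operatorname{val}p$, so $\mu_b\le0$. The claim then holds because $\rho$ has no negative exponents and $\bar H_b$ has no constant term.

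The same statement holds at $b'$, with exceptional term $(\kappa_{b'}/\sigma_b)x'^{\,\sigma_{b'}}$. Now
$$c_vx^i=c_v\pi_e^i\,x'^{\,-i},\qquad\operatorname{val}(c_v\pi_e^i)=\operatorname{val}c_{v'}+(i-\mu_b)\ell(e).$$
So, for $\operatorname{val}\varpi$ small and any $a_i\in R$,
$$c_v\sum_{i>\mu_b}a_ix^i\ \in\ \mathcal O_y\cap\varpi c_{v'}\mathcal E_{b'},\tag{5.2}$$
and symmetrically with $b,b'$ exchanged. The lifted exceptional term at $b$, multiplied by $c_v$, also lies in $\mathcal O_y$. By (E3), it is congruent modulo $\varpi c_{v'}$ to $c_{v'}$ times the lifted exceptional term at $b'$.

Put $H=c_v[\bar H_b]+c_{v'}[\bar H_{b'}]$, omitting the exceptional term of the second summand if there is one. Then $H\in\mathcal O_y$, and
$$H/c_v\equiv\bar H_b\ \text{ in }\mathcal E_b/\varpi,\qquad H/c_{v'}\equiv\bar H_{b'}\ \text{ in }\mathcal E_{b'}/\varpi.$$
In particular $u\equiv\bar u$ modulo $\varpi$.

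On those branches that are inseparable, put
$$g_b=x^{n/p}g,\quad G_b=\frac{g_b^pH}{c_v};\qquad g_{b'}=\frac{x'^{\,n/p}}g,\quad G_{b'}=-\frac{g_{b'}^pH}{c_{v'}(1+H)}.\tag{5.3}$$
The first two formulas also apply at a leg. By (5.1), these pairs represent $t_b$ and $t_{b'}$.

### Step 2. The gluing equations

Let $b$ be an inseparable branch over $S$, lying on $C_v$. Write $c=c_v$, $\lambda=\lambda_v$ and $w=\varphi(v)$. The gluing map of the target sends $t_w$ to a Laurent series $\beta(t_b)$. Since $t_w$ is an étale coordinate, compatibility at $b$ is the single equation
$$\iota_b(g_v)^p+c\,\iota_b(G_v)=\beta(g_b^p+cG_b).\tag{5.4}$$

Write $\beta(t)=\sum(\alpha_i^p+p\gamma_i)t^i$, initially with all $\gamma_i=0$, and put $\beta^\flat(s)=\sum\alpha_is^i$. Modulo $\varpi$, the series $\beta^\flat$ is the expansion of $t_w^\flat$ in $t_b^\flat$. We have
$$\beta(s^p)=\beta^\flat(s)^p+p\,\Gamma(s),\qquad\Gamma'(s)=s^{p-1}\beta'(s^p)-\beta^\flat(s)^{p-1}\beta^{\flat\prime}(s).\tag{5.5}$$
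The coefficients of $\Gamma$ are convergent sums of integer polynomials in the $\alpha_i,\gamma_i$. If $\operatorname{char}K=p$, then $\lambda=0$ and all terms involving $\Gamma$ are omitted.

For $h_b\in\mathcal E_b$, define
$$\Phi_b=c^{-1}\Bigl(\beta(g_b^p+cG_b)-\bigl(\beta^\flat(g_b)+c^{1/p}h_b\bigr)^p\Bigr).$$
Let $\beta^{[j]}$ denote the Hasse derivatives. Taylor's formula gives
$$\Phi_b=\sum_{j\ge1}c^{j-1}G_b^j\,\beta^{[j]}(g_b^p)+\frac pc\,\Gamma(g_b)-h_b^p-c^{1/p}\,\Pi\bigl(\beta^\flat(g_b),h_b\bigr),\tag{5.6}$$
where $\Pi$ is a fixed polynomial over $R$. Thus $\Phi_b\in\mathcal E_b$. Equation (5.4) follows from the pair of equations
$$\iota_b(g_v)=\beta^\flat(g_b)+c^{1/p}h_b,\qquad\iota_b(G_v)=\Phi_b.\tag{5.7}$$

The first of these holds modulo $\varpi$. For the second, $\Phi_b+h_b^p$ reduces to
$$\beta'(\bar g_b^{\,p})\bar G_b+\lambda\Gamma(\bar g_b)\in k((x)).$$
By (5.5), the differential of this series is
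$$\beta'(t_b)\,\tau_v(dt_b)-\lambda\bar g_v^{\,p-1}d\bar g_v=d\bar G_v.$$
So the series equals $\bar G_v+h_{0,b}^p$ for some $h_{0,b}\in k((x))$. With $h_b=[h_{0,b}]$, both equations (5.7) hold modulo $\varpi$.

### Step 3. First-order variations

Let $L_1$ and $L_2$ be the pullbacks to $C_v$ of the tangent bundles of the curves with function fields $k(C_w)^{1/p}$ and $k(C_w)$. Put
$$\mathcal V=\bigoplus_b(L_1\oplus L_2)\otimes k((x_b)),$$
the sum running over the inseparable branches above $S$. For Laurent series $a_1,a_2$, write
$$\langle a_1,a_2\rangle_t=\Bigl(a_1\frac{\partial}{\partial t^\flat},\ \bigl(a_2+\lambda(t^\flat)^{p-1}a_1\bigr)\frac{\partial}{\partial t}\Bigr).$$
We make changes of order $\varpi^m$, with $m\ge1$, and compute modulo $\varpi^{m+1}$. A change $\varpi^m(\Delta_1,\Delta_2)$ in either side of (5.7) is recorded as the vector $\langle\Delta_1,\Delta_2\rangle_{t_w}$.

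Change $(g_b,G_b)$ by $\varpi^m(\dot g,\dot G)$, each $\alpha_i$ by $\varpi^m\dot\alpha_i$, and each $\gamma_i$ by $-\varpi^m\alpha_i^{p-1}\dot\alpha_i$. Put $\zeta(s)=\sum\dot\alpha_is^i$.

Modulo $\varpi^{m+1}$, this leaves $g_b^p$, $\beta$ and the last term of (5.6) unchanged. It changes $\Gamma$ by $-\varpi^m(\beta^\flat)^{p-1}\zeta$. By (5.5) and (5.6), the right sides of (5.7) change by $\varpi^m$ times
$$\Delta_1=\beta^{\flat\prime}(\bar g_b)\dot g+\zeta(\bar g_b),\qquad\Delta_2=\beta'(\bar g_b^{\,p})\bigl(\dot G+\lambda\bar g_b^{\,p-1}\dot g\bigr)-\lambda\bar g_v^{\,p-1}\Delta_1.$$
Equivalently,
$$\langle\Delta_1,\Delta_2\rangle_{t_w}=\langle\dot g,\dot G\rangle_{t_b}+\bigl(\zeta(t_b^\flat)\,\partial/\partial t_w^\flat,\ 0\bigr).$$

We therefore have the following variations, whose effects add.

1. Changing $(g_v,G_v)$ gives any section of $L_1\oplus L_2$ on $U_v$.
2. Composing $\iota_b$ with $x\mapsto x+\varpi^m\xi$, for any Laurent series $\xi$, gives
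$$\xi\cdot\Bigl(\frac{dt^\flat}{dx}\frac{\partial}{\partial t^\flat},\ \frac{\tau_v(dt)}{dx}\frac{\partial}{\partial t}\Bigr)\quad\text{at }b.$$
3. At an unmarked point, changing $(g_b,G_b)$ within $R[[x]]^2$ gives any regular vector.
4. At a marked point $y$, take $a\in\mathcal O_y$ and replace $(g,H)$ by $(g(1+\varpi^ma),\,H-\varpi^mpa)$. By (5.3), this gives $(a\,t_b^\flat\,\partial/\partial t_b^\flat,\,0)$ at $b$ and $(-a\,t_{b'}^\flat\,\partial/\partial t_{b'}^\flat,\,0)$ at $b'$, on those branches that are inseparable.
5. Fix a positive integer $M$ larger than every $\sigma_b$. At an inseparable marked branch $b$, add $\varpi^mc_vx_b^Ma(x_b)$ to $H$, where $a$ is a power series. This gives $(0,\,\pm x_b^Ma\,t_b\,\partial/\partial t_b)$ at $b$. By (5.2), it gives zero at the other branch.
6. In case (b) only, change the $\alpha_i,\gamma_i$ at a branch of the target. For any Laurent series $\zeta$, this gives $(\zeta(t_b^\flat)\,\partial/\partial t_w^\flat,\,0)$ simultaneously at all inseparable branches $b$ above it.

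All these changes preserve the properties established in Step 1.

Let $\mathcal W\subset\mathcal V$ be the span of these vectors, taken with coefficients in $k$. By 3–5, it contains all vectors vanishing to sufficiently high order. By 1 and the finiteness of coherent cohomology, it has finite codimension.

Let $\mathcal P\subset\mathcal V$ be the subspace of vectors $(0,h_b^p\,\partial/\partial t_w)_b$ with $h_b\in k((x_b))$.

### Step 4. Duality: $\mathcal W+\mathcal P=\mathcal V$

Take a linear functional on $\mathcal V$ that kills $\mathcal W+\mathcal P$. It kills all vectors of high order, so it is a sum of residue pairings with Laurent series. By variation 1 and Serre duality, these series are the expansions of rational maps $\eta_{i,v}:L_i\to\Omega_{C_v}$, regular on $U_v$.

Variation 2 shows that
$$q_v:=\eta_{1,v}(\partial/\partial t^\flat)\cdot dt^\flat=-\eta_{2,v}(\partial/\partial t)\cdot\tau_v(dt).\tag{5.8}$$
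Put $q_v=0$ on separable components. We check that $q\in\mathrm{Ob}$.

By variation 3, both $\eta_{i,v}$ are regular at all unmarked branches. With (5.8), this gives condition 1 in the definition of $\mathrm{Ob}$.

Since the functional kills $\mathcal P$, we have $\operatorname{Res}_b\bigl(x^{pi}\eta_{2,v}(\partial/\partial t_w)\bigr)=0$ for all $i$. So $\eta_{2,v}(\partial/\partial t_w)$ is exact, which is condition 2.

At an inseparable marked branch, write $\eta_{1,v}(t_b^\flat\,\partial/\partial t_b^\flat)=\nu_b\,dx_b/x_b$. At a separable branch put $\nu_b=0$. Then
$$q_v=\nu_b\,\rho\,(dx_b/x_b)^2.$$
At a leg, variation 4 gives $\operatorname{Res}(a\nu_b\,dx/x)=0$ for all $a\in k[[x]]$. Hence $\nu_b\in xk[[x]]$, and $q_v$ has at most a simple pole.

At a node, variation 4 gives
$$\operatorname{Res}_b(a\nu_b\,dx/x)=\operatorname{Res}_{b'}(a\nu_{b'}\,dx'/x')\quad\text{for all }a\in k[[x,x']]/(xx').$$
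So $\nu_b$ and $\nu_{b'}$ are regular and have the same constant term. The same is true of the two restrictions of $\rho$. Thus $q$ is a section of $\omega_{Y_0}^{\otimes2}(D_0')$, and $q\in\mathrm{Ob}$.

In case (b), combine variation 6 with the compatibility of residues and traces. It gives $\sum_{v\mapsto w}\operatorname{Tr}\eta_{1,v}(\partial/\partial t_w^\flat)=0$, so $q\in\mathrm{Ob}^0$.

In either case the hypothesis gives $q=0$. Since $dt^\flat\ne0$ and $\tau_v\ne0$, equation (5.8) forces all $\eta_{i,v}$ to vanish. So the functional is zero.

### Step 5. Solving the equations

The directions in $\mathcal P$ come from varying $h_b$. Since $h_b$ enters through its $p$-th power, we treat these directions as parameters.

Choose finitely many tuples $(h_{j,b})_b$, for $1\le j\le r$, whose associated vectors in $\mathcal P$ span $\mathcal V/\mathcal W$. Replace the coefficient ring $R$ by the ring of restricted power series $A=R\langle z_1,\dots,z_r\rangle$, completing all rings as before. Put
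$$h_b=[h_{0,b}]+\sum_jz_j[h_{j,b}].$$
Introduce further unknowns $\varepsilon_j\in\varpi A$, and consider the system
$$\iota_b(g_v)=\beta^\flat(g_b)+c^{1/p}h_b,\qquad\iota_b(G_v)=\Phi_b+\sum_j(z_j^p-\varepsilon_j)[h_{j,b}]^p.\tag{5.9}$$
By Step 2 and (5.6), it holds modulo $\varpi$. The computations of Step 3 remain valid over $A$. Varying the $\varepsilon_j$ supplies the chosen vectors of $\mathcal P$.

Suppose (5.9) holds modulo $\varpi^m$. The error, divided by $\varpi^m$, is a vector of Laurent series over the $k$-algebra $A/\varpi$. Its high-order part is cancelled by variations 3–5. The remainder is a finite $(A/\varpi)$-linear combination of elements of $\mathcal V$, so it can be cancelled by Step 4.

Thus changes of order $\varpi^m$ make (5.9) hold modulo $\varpi^{m+1}$. All the rings are $\varpi$-adically complete, so the process converges. We obtain an exact solution with $\varepsilon_j=\varepsilon_j(z)\in\varpi A$.

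The homomorphism $R\langle y_1,\dots,y_r\rangle\to A$ given by $y_j\mapsto z_j^p-\varepsilon_j(z)$ makes $A$ free of rank $p^r$, because this is true modulo $\varpi$. Hence $A/(z_j^p-\varepsilon_j)_j$ is a nonzero finite free $R$-algebra. Since $K$ is algebraically closed, it has an $R$-point. Specializing at this point turns (5.9) into (5.7).

### Step 6. Conclusion

Equation (5.4) now holds at all inseparable branches. Lemma 2.2 supplies the separable pieces, and Lemma 2.1 gives a lift $f$ with the prescribed gluing parameters. In case (a) the target was never changed.

On an inseparable component,
$$c_v^{-1}\,d(f^*t_w)=(p/c_v)\,g_v^{p-1}dg_v+dG_v$$
reduces to $\tau_v(dt_w)$. So $f$ is separable and realizes the enhancement.

The last assertion of Theorem 3 follows from the count at the end of §4, except on legs in characteristic $p$. On a separable leg, $\theta=\theta_b\in k[[x]]$. On an inseparable leg, $\theta=\partial H/(1+H)$, and $H$ was changed only in orders at least $M>\sigma_b$. In both cases $\theta$ is $c_vx^{\sigma_b}$ times a unit, so it has no zero away from the puncture. This proves Theorem 3. ∎

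## 6. Proof of Corollary 4

Necessity was proved in §4. For sufficiency, fix an enhancement.

**(i)** For inseparable $v$ over $w$ we have $k(C_v)=k(C_w)^{1/p}$. The trace condition has one term and reads $q_v=0$. So $\mathrm{Ob}^0=0$.

**(ii)** Each $q_v$ is a quadratic differential on $\mathbb P^1$ with at most three poles, all simple. So $\mathrm{Ob}=0$.

**(iii)** Here $\lambda_v=0$, so both $\tau_v(dt)$ and $q_v/\tau_v(dt)$ are exact. In characteristic $2$, the exact forms are those of the form $a^2ds$, for any fixed separating function $s$. Hence $q_v=\omega_v^2$ for a rational form $\omega_v$.

At a node joining two inseparable components, the $\omega_v$ have at most simple poles, with equal residues. Elsewhere they are regular, because $q_v$ has at most simple poles there. They therefore form a section of the dualizing sheaf of the union of the inseparable components. That union consists of trees of rational curves, so the section vanishes and $\mathrm{Ob}=0$. ∎

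The degree count in (ii) works in any genus. Let $r_v$ be the sum of the vanishing orders required in condition 1. Let $i_v$ be the number of branches at $v$ belonging to edges with two inseparable ends. Then $\mathrm{Ob}=0$ whenever
$$r_v>4\operatorname{genus}(C_v)-4+\deg(v)+i_v\quad\text{for every inseparable }v.$$

## 7. Proof of Theorem 5

We join two covers of degree $p$ that impose incompatible conditions on the punctures of the target.

**A family of maps.** Let $p$ be odd. For $a\in\mathfrak m\setminus\{0\}$ with $|p|\le|a|^2$, put
$$F_a(z)=\frac{z^{p-1}(z-a)}{1+az}.$$
This map has degree $p$, reduces to $z^p$, and has ramification profile $(p-1,1)$ over both $0$ and $\infty$. Its other critical points are the roots of
$$z^2+\frac{p/a-(p-2)a}{p-1}\,z-1.$$
The middle coefficient lies in $aR$. So these roots are simple and congruent to $1$ and $-1$ modulo $a$. The corresponding critical values $P,Q$ satisfy the same congruences. Therefore
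$$|Q/P+1|=|P/Q+1|\le|a|.\tag{7.1}$$

**Two morphisms with the same target.** Fix $a$. Choose $\delta$ with $|a|<|\delta|<1$, and $E\in R$ with residue different from $0,\pm1$. Consider the configurations
$$D_1=(0,\infty,P,Q,Q+\delta,E),\qquad D_2=(0,\infty,P,Q-\delta,Q,E).$$
Label both as $(0,\infty,P,Q_1,Q_2,E)$. In $D_i$, the branch points of $F_a$ are $0,\infty,P,Q_i$.

Let $T_i$ be the tree spanned by $D_i$. It contains the Gauss point, whose only preimage is the Gauss point. So $F_a^{-1}(T_i)$ is a skeleton [ABBR, §4].

The tree $T_2$ is obtained from $T_1$ by translating the residue disc of $-1$ by $-\delta$. Choose vertex sets that correspond under this identification, large enough that their preimages are vertex sets. The translation is trivial modulo $\mathfrak m$. It therefore identifies $T_1$ and $T_2$ as metrized complexes with gluing parameters.

Call this common complex $T$. By §4, the map $F_a$ gives two enhanced morphisms $\varphi_i:\Sigma_i'\to T$ of degree $p$, with the same gluing parameters on $T$.

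**Claim.** *Suppose $\varphi_i$ lifts over $X\cong\mathbb P^1$, with the punctures labelled $0,\infty$ placed at $0,\infty$. Then the punctures of $X$ satisfy $|Q_i/P+1|\le|a|$.*

The source has genus $0$, and the lift has profile $(p-1,1)$ over $0$ and $\infty$. Put the multiple zero at $0$ and the multiple pole at $\infty$. Scale $z$ so that the simple zero and the simple pole have product $-1$. The lift is then a constant multiple of $F_{a'}$ for some $a'$.

The ratio of the simple zero to the simple pole is $-a'^{\,2}$. This is a cross-ratio of four punctures, so its absolute value is determined by the metric tree $\Sigma_i'$. Hence $|a'|=|a|$. The two remaining critical values are $P$ and $Q_i$, because the legs over them include legs of degree $2$. The claim follows from (7.1).

For every $X$ with skeleton $T$, the metric on $T$ gives $|(Q_1-Q_2)/P|=|\delta|>|a|$. By the claim, **$\varphi_1$ and $\varphi_2$ never lift over the same $X$**. In particular $\varphi_1$ does not lift over $(\mathbb P^1,D_2)$. This proves the second statement of the theorem.

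**Joining the two covers.** Replace the leg $E$ of $T$ by an edge ending at the point $\infty$ of a new vertex $\mathbb P^1$. Give this vertex legs at $\pm2$.

The $2p$ legs of $\Sigma_1'\sqcup\Sigma_2'$ over $E$ have degree $1$, so they are attached to separable vertices. Replace them by edges of the same length as the new edge. Over the new vertex, place:

- one copy of $z\mapsto z+1/z$, with its two poles attached to one edge from each $\Sigma_i'$;
- identity maps of $\mathbb P^1$ at the ends of the other $2p-2$ edges.

Add legs at the preimages of $\pm2$. The result is a morphism $\varphi$ of degree $2p$ between trees of projective lines. Its wild points are those of $\varphi_1$ and $\varphi_2$.

The two enhancements extend to $\varphi$. Indeed, on each new edge both ends have $c_v=1$, $\sigma_b=0$ and $\kappa_b=1$, so (E3) holds.

Suppose $\varphi$ had a lift $Y\to X$. Over the annulus of the new edge, it is a disjoint union of $2p$ isomorphisms. Remove the part of $Y$ lying beyond this annulus, and glue in $2p$ copies of the corresponding disc of $X$. Choose a puncture $E$ in that disc. We obtain lifts of $\varphi_1$ and $\varphi_2$ over the same curve with skeleton $T$, a contradiction. ∎
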